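# Binding and stability of many Fröhlich polarons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Fröhlich polarons with phonon coupling $\alpha$ and Coulomb repulsion $U$, in the physical range $U>2\alpha$ and at its endpoint. We prove four results.

- At weak coupling, electrons do not bind for any $N$ and any $U\ge2\alpha$.
- Without the Pauli principle, the repulsion needed to prevent all binding is $2\alpha+O(\alpha^2)$.
- At $U=2\alpha$, for every $\alpha$, fermionic polarons are thermodynamically stable and bosonic ones obey an $N^{7/5}$ law.
- For $U>2\alpha$, the number of particles in a bound cluster is bounded.

The first three results solve open problems of Frank, Lieb, Seiringer and Thomas. The fourth rules out the macroscopic bound state they asked about.

## 1. Problems and results

The Fröhlich Hamiltonian for $N$ particles at $X=(x_1,\dots,x_N)\in\mathbb R^{3N}$ is

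$$H_N=\sum_{i=1}^N\big(-\Delta_i-\sqrt\alpha\,\phi(v_{x_i})\big)+\mathcal N+UV,\qquad V=\sum_{i<j}\frac1{|x_i-x_j|}.$$

Here $\alpha>0$, $\mathcal N$ is the number operator on the bosonic Fock space over $L^2(\mathbb R^3)$, $\phi(f)=a(f)+a^*(f)$, and $v_x(k)=e^{-ik\cdot x}/(\sqrt2\pi|k|)$.

The quadratic form and the Feynman–Kac formula for this operator are treated by Hinrichs and Matte [HM]. In that formula the phonons produce a retarded Coulomb attraction of total strength $2\alpha$, which competes with the instantaneous repulsion $U$. This paper is about the outcome of that competition.

The particles are fermions with $q\in\mathbb N$ spin states, so $q=2$ for electrons. We write $q=\infty$ when no symmetry is imposed, which gives the bosonic energy. Let $E_N=E_N(\alpha,U,q)$ be the infimum of the spectrum. It is known [GM, FLST] that

$$E_{N+M}\le E_N+E_M,\qquad E_1\le-\max\{\alpha,c\alpha^2\}.\tag{1.1}$$

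Throughout, $c$ and $C$ denote positive universal constants. We say that there is *no binding* if $E_N=NE_1$. For $q=\infty$, let $U_c(\alpha)$ be the infimum of those $U$ for which $E_N=NE_1$ for all $N$.

### Previous results

Griesemer and Møller [GM] showed that $E_N/N\to-\infty$ if $U<2\alpha$. Frank, Lieb, Seiringer and Thomas [FLST] proved the following.

- For $U>2\alpha$ one has $E_N\ge-C(\alpha,U)N$, with a constant that diverges as $U\downarrow2\alpha$.
- $U_c(\alpha)$ is finite.
- Two polarons do not bind if $U\ge53.2\,\alpha$. This constant was later lowered (see [BB]), but stayed far above $2$.

At $U=2\alpha$, lower bounds of the correct order were known for the classical-field (Pekar–Tomasevich) approximation. The order is $N$ for fermions [GM] and $N^{7/5}$ for bosons [BFL]. That approximation gives only upper bounds for $H_N$. In particular, [BFL, Theorem 1.1] and (1.1) give

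$$E_N(\alpha,2\alpha,\infty)\le-c\,\alpha^2N^{7/5}.\tag{1.2}$$

The introduction of [FLST] lists four open problems. To my knowledge they have remained open.

1. Prove that for small $\alpha$ there is no bipolaron for any $U\ge2\alpha$.
2. Is $U_c(\alpha)$ linear in $\alpha$ for small $\alpha$?
3. Is $E_N/N$ bounded at $U=2\alpha$? By (1.2) it is not for bosons. The fermionic case is restated as open in [BFL].
4. For $2\alpha<U<U_c(\alpha)$, does the system become a gas of bipolarons, or does it coalesce into an $N$-particle bound state, possibly a crystal?

### New results

Let $D_i=\min_{j\ne i}|x_i-x_j|$.

**Theorem 1 (no binding at weak coupling).** *There is a universal $c_0>0$ with the following property. Let $N\ge2$, $\bar q=\min\{q,N\}$, $\alpha\le c_0\bar q^{-2/3}$ and $U\ge2\alpha$. Then*

$$H_N\ge NE_1+c\,\bar q^{-2/3}\sum_{i=1}^ND_i^{-2}+(U-2\alpha)V .$$

*In particular $E_N=NE_1$.*

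The case $N=2$ solves Problem 1. For electrons, the same conclusion holds for all $N$ under a single smallness condition on $\alpha$.

**Theorem 2 (critical repulsion).** *For $\alpha\le c_0$ one has $2\alpha<U_c(\alpha)\le2\alpha+C\alpha^2$.*

This solves Problem 2, with the exact slope.

**Theorem 3 (stability).** *Let $\alpha>0$, $0\le\delta\le1$ and $U\ge2\alpha(1+\delta)$. For all $N$ and $q$,*

$$E_N\ge-CN\Big(\alpha+\alpha^2\min\{q^{2/3},\,N^{2/5},\,\delta^{-1}\}\Big).$$

By (1.1), $E_N/N$ therefore has a finite limit for fermions at $U=2\alpha$. This solves Problem 3. For bosons at $U=2\alpha$, the bounds (1.1) and (1.2) show that $-E_N$ is comparable to $\alpha N+\alpha^2N^{7/5}$, uniformly in $\alpha$ and $N$. This is the analogue of the $N^{7/5}$ law for charged bosons [CLY].

**Theorem 4 (bounded clusters).** *Let $\alpha>0$, $0<\delta\le1$ and $U\ge2\alpha(1+\delta)$. Put $N_*=C(\alpha+\alpha^{-1})\delta^{-3}$. For all $q$ and all $N>N_*$:*

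*(a) Every normalized state with all particles in a ball of radius $L$ has energy at least $E_N+c\,\alpha\delta N^2/(L+\delta^{-1})$.*

*(b) $E_N=\min_{1\le n<N}(E_n+E_{N-n})$.*

*Consequently $\lim_{N\to\infty}E_N/N=\min_{n\le N_*}E_n/n$.*

Thus the coalescence in Problem 4 does not occur for large $N$. The energy is that of infinitely separated clusters of bounded size.

These clusters need not be bipolarons. For $q=\infty$ and small $\alpha$, the interval $2\alpha<U<U_c(\alpha)$ is nonempty by Theorem 2. In this interval, Theorem 1 shows that every $n$ minimizing $E_n/n$ exceeds $(c_0/\alpha)^{3/2}$.

We do not determine the optimal cluster size, and we do not claim that the error $\alpha^2$ in Theorem 2 is sharp. All constants are computable in principle, but we have not evaluated them.

### Method

The usual IMS localization of a particle at scale $D_i$ costs $CD_i^{-2}$. This is too much at $U=2\alpha$, where no repulsion is left over. The main step (Sections 4 and 5) separates the polarons at a cost of only $C\alpha D_i^{-2}$. It extracts the exact energy $E_1$ for each polaron and keeps a fixed fraction of the kinetic energy.

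We use one known many-body inequality, due to Lieb and Yau [LY, Theorem 5]. For any number $n\ge2$ of fermions with $q$ spin states,

$$\sum_{i=1}^n(-\Delta_i)\ge c\,q^{-2/3}\sum_{i=1}^nD_i^{-2}.\tag{1.3}$$

It extends componentwise to functions with values in a Hilbert space.

## 2. A local representation of the field

We label the phonon modes by balls, using a smooth version of the Fefferman–de la Llave decomposition of $1/|x|$ [FL, HS]. Let $\mathbb M=\mathbb R^3\times(0,\infty)$ with Lebesgue measure, and identify $(z,r)\in\mathbb M$ with the open ball $B(z,r)$.

Fix a real radial $\zeta_0\in C_c^\infty(B(0,1))$ and put

$$\zeta=\Delta\zeta_0,\qquad\hat\zeta(|k|)=\int e^{-ik\cdot x}\zeta(x)\,dx,\qquad\kappa(s)=\frac1{4\pi}\int_s^\infty t\,\hat\zeta(t)^2\,dt .$$

Normalize $\zeta_0$ so that $\kappa(0)=1$. Since $\hat\zeta$ is analytic, $0<\kappa\le1$. For $0<\varepsilon<1$ define

$$G_x(z,r)=1_{r>\varepsilon}\,r^{-5/2}\zeta\Big(\frac{x-z}r\Big),\qquad K_x(z,r)=1_{r>\varepsilon}\,r^{-3/2}(\nabla\zeta_0)\Big(\frac{x-z}r\Big).$$

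Both functions vanish unless $x\in B(z,r)$, and

$$G_x=\operatorname{div}_xK_x,\quad\int G_x^2\,dz\le\frac C{r^2},\quad\int|\nabla_xG_x|^2dz\le\frac C{r^4},\quad\int|K_x|^2dz\le C.\tag{2.1}$$

Plancherel's theorem in $z$ gives $\langle G_x,G_y\rangle=\langle v_x^\varepsilon,v_y^\varepsilon\rangle$, where $v_x^\varepsilon(k)=\kappa(\varepsilon|k|)^{1/2}v_x(k)$. This kernel tends to $|x-y|^{-1}$ as a distribution when $\varepsilon\to0$. Modes with $2r\le|x-y|$ do not contribute to it. Hence

$$\langle G_x,G_y\rangle=|x-y|^{-1}\quad\text{if }|x-y|\ge2\varepsilon.\tag{2.2}$$

**Reduction.** Two families of coupling vectors with the same inner products give the same ground state energy. Indeed, their closed spans are unitarily equivalent, and the remaining modes are free. In our case $v_x^\varepsilon\mapsto G_x$ extends to an isometry $L^2(\mathbb R^3)\to L^2(\mathbb M)$. We use it to embed the original Fock space into the Fock space $\mathcal F$ over $L^2(\mathbb M)$.

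Write $G_i=G_{x_i}$, $G=\sum_iG_i$, and

$$\mathcal E[\psi]=\|\nabla\psi\|^2+\big\langle\mathcal N-\sqrt\alpha\,\phi(G)+UV\big\rangle,$$

where $\langle\,\cdot\,\rangle=\langle\psi,\,\cdot\,\psi\rangle$. By the Lieb–Yamazaki bound ([LYz]; see [HM, Theorem 2.4]), replacing $v$ by $v^\varepsilon$ changes $H_N$ by at most $o(1)(-\Delta+\mathcal N+1)$ in the form sense. Here and below, $o(1)$ refers to $\varepsilon\to0$ with everything else fixed. Therefore

$$\inf_{\|\psi\|=1}\mathcal E[\psi]=E_N+o(1),\qquad\mathcal E[\psi]=\langle H_N\rangle+o(1)\ \text{ for a fixed embedded }\psi.\tag{2.3}$$

A *test function* is a Lipschitz function $X\mapsto\psi(X)$ with the required symmetry, with $\|\mathcal N^{1/2}\psi(X)\|$ bounded, and with compact support in $\{\min_iD_i>0\}$. Test functions form a form core, because the coincidence sets have codimension three.

We estimate $\mathcal E[\psi]$ for test functions, taking $\varepsilon$ so small that all $D_i>2\varepsilon$ on the support. No constant depends on $\varepsilon$, and we let $\varepsilon\to0$ at the end of each proof. Integrations by parts involving field operators are justified by first truncating the phonon number.

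**Fock space notation.** For $A\subset\mathbb M$ we have $\mathcal F=\mathcal F_A\otimes\mathcal F_{A^c}$. Let $\mathcal N_A$ count the phonons in $A$, and let $|0\rangle$ be the vacuum. If $f$ is supported in $A$, completing the square gives

$$\mathcal N_A-\phi(f)\ge-\|f\|^2.\tag{2.4}$$

For real $f$ let $\operatorname{coh}(f)=e^{a^*(f)-a(f)}|0\rangle$. In this state $\mathcal N$ has expectation $\|f\|^2$, and $\phi(g)$ has expectation $2\langle f,g\rangle$ for real $g$. Moreover $\|\operatorname{coh}(f)-|0\rangle\|\le\|f\|$. If $f$ depends on a parameter, then $\partial\operatorname{coh}(f)$ is orthogonal to $\operatorname{coh}(f)$ and has norm $\|\partial f\|$. Hence

$$\|\partial(\psi\otimes\operatorname{coh}(f))\|^2=\|\partial\psi\|^2+\|\partial f\|^2\|\psi\|^2.\tag{2.5}$$

## 3. Proof of Theorem 3

As in [FLST], we combine completing the square with the Lieb–Yamazaki commutator. The new point is to choose between the two methods mode by mode, according to the number of particles in the mode.

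Let $M\ge1$ be a large constant, fixed below. Let $0<r_0\le1$ be such that $\sigma:=M\alpha r_0\le1$. On $\mathbb M$ define

$$1_i=1_{|x_i-z|<r},\qquad n=\sum_i1_i,\qquad\vartheta=\begin{cases}\min\{1,\sigma(n-1)_+\},&r<r_0,\\1,&r\ge r_0.\end{cases}$$

Fix $X$. Put $\Phi=\psi(X)$ and $G_{\ne i}=G-G_i$, and let $a=a(z,r)$ be the pointwise annihilation operator. By (2.2),

$$\big\langle\Phi,(\mathcal N-\sqrt\alpha\,\phi(G)+2\alpha V)\Phi\big\rangle=\int_{\mathbb M}h,$$

where $h$ has the two expressions

$$h=\|(a-\sqrt\alpha G)\Phi\|^2-\alpha\sum_iG_i^2\|\Phi\|^2=\|a\Phi\|^2+\sum_iG_i\Big(\alpha G_{\ne i}\|\Phi\|^2-2\sqrt\alpha\operatorname{Re}\langle\Phi,a\Phi\rangle\Big).$$

We use the first with weight $\vartheta$ and the second with weight $1-\vartheta$. Define

$$\mathcal P=\vartheta\|(a-\sqrt\alpha G)\Phi\|^2+(1-\vartheta)\|a\Phi\|^2\ \ge\ \alpha\vartheta(1-\vartheta)G^2\|\Phi\|^2,\tag{3.1}$$

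$$J_i=\alpha\int_{\mathbb M}(1-\vartheta)K_{x_i}G_{\ne i}-\sqrt\alpha\,\phi\big((1-\vartheta)K_{x_i}\big).$$

Where $K_{x_i}\ne0$ we have $n-1=\sum_{j\ne i}1_j$, which does not depend on $x_i$. So $(1-\vartheta)K_{x_i}$ is smooth in $x_i$, with divergence $(1-\vartheta)G_i$. Consequently

$$\int h=\int\mathcal P-\alpha\|\Phi\|^2\sum_i\int\vartheta G_i^2+\sum_i\langle\Phi,(\operatorname{div}_iJ_i)\Phi\rangle.\tag{3.2}$$

Integration by parts in $x_i$ gives

$$\langle\operatorname{div}_iJ_i\rangle=-2\operatorname{Re}\langle\nabla_i\psi,J_i\psi\rangle\ge-\tfrac12\|\nabla_i\psi\|^2-2\|J_i\psi\|^2.\tag{3.3}$$

To estimate $J_i$, use $\|\phi(f)\Phi\|\le2\|a(f)\Phi\|+\|f\|\|\Phi\|$, the Cauchy–Schwarz inequality, and $\int_{r<r_0}|K_{x_i}|^2\le Cr_0$. This gives

$$\sum_i\|J_i\Phi\|^2\le\frac CM\int(1-\vartheta)\,\sigma\sum_i1_i\Big(\alpha G_{\ne i}^2\|\Phi\|^2+\|a\Phi\|^2\Big)+C\alpha r_0N\|\Phi\|^2 .$$

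Only modes with $\vartheta<1$ contribute, and for these $\sigma n\le\vartheta+\sigma\le2$. Also, $1_iG_{\ne i}=0$ unless $n\ge2$, and in that case $\sigma\le\vartheta$ and $\sigma n\le2\vartheta$. Thus

$$\sigma\sum_i1_iG_{\ne i}^2\le4\vartheta G^2+2\vartheta\sum_iG_i^2 .$$

By (3.1),

$$\sum_i\|J_i\Phi\|^2\le\frac CM\int\Big(\mathcal P+\alpha\vartheta\sum_iG_i^2\|\Phi\|^2\Big)+C\alpha r_0N\|\Phi\|^2,$$

with $C$ independent of $M$. Fix $M\ge2C$, so that the term $\int\mathcal P$ in (3.2) absorbs the corresponding error.

Let $n_i(s)=\#\{j\ne i:|x_j-x_i|<s\}$. By (2.1),

$$\int\vartheta G_i^2\le\frac C{r_0}+Cw_i,\qquad w_i=\int_0^{r_0}\min\{1,\sigma n_i(2r)\}\frac{dr}{r^2}.$$

Together with (3.2) and (3.3), this proves

$$\mathcal E[\psi]\ge\frac12\|\nabla\psi\|^2+\Big\langle(U-2\alpha)V-C\alpha\sum_iw_i-\frac{C\alpha N}{r_0}\Big\rangle.\tag{3.4}$$

Take $r_0=\min\{1,\sigma_0/(M\alpha)\}$ with $0<\sigma_0\le1$. Then $\sigma\le\sigma_0$ and $\alpha/r_0\le\alpha+M\alpha^2/\sigma_0$. Three choices of $\sigma_0$ give the three bounds in the theorem.

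* **$\sigma_0=1$.** We have $w_i\le2/D_i$. Apply (1.3) and the inequality $cq^{-2/3}D^{-2}-C\alpha D^{-1}\ge-C'\alpha^2q^{2/3}$.

* **$\sigma_0=cN^{-2/5}$.** For fixed positions of the other particles,
$$\int\min\{1,\sigma n_i(2r)\}^{3/2}dx_i\le\sigma\int n_i(2r)\,dx_i\le C\sigma Nr^3 .$$
By Minkowski's inequality, $\alpha\|w_i\|_{L^{3/2}(dx_i)}\le C\alpha r_0(\sigma N)^{2/3}\le C\sigma_0^{5/3}N^{2/3}$. For small $c$, Sobolev's inequality therefore gives $C\alpha w_i\le-\frac12\Delta_i$.

* **$\sigma_0=c\delta$, if $\delta>0$.** We have $w_i\le2\sigma\sum_{j\ne i}|x_i-x_j|^{-1}$. For small $c$ this gives $C\alpha\sum_iw_i\le2\alpha\delta V\le(U-2\alpha)V$. ∎

## 4. Localizing one polaron at small cost

In Sections 4–6, $\alpha$ is smaller than a suitable universal constant.

In this section $\chi$ is a real, compactly supported Lipschitz function on $\mathbb R^3$. The function $\psi$ is Lipschitz near $\operatorname{supp}\chi$, and $\|\mathcal N^{1/2}\psi(x)\|$ is bounded there. It takes values in $\mathcal F$, tensored with an arbitrary auxiliary Hilbert space.

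**Lemma 5.** *For $A\subset\mathbb M$ put*

$$\mathsf t=\|\chi\nabla\psi\|,\quad\mathsf n=\|\chi\mathcal N_A^{1/2}\psi\|,\quad\mathsf m=\|\chi\psi\|,\quad\mathsf g=\||\nabla\chi|\psi\|.$$

*For every $\rho>0$,*

$$\Big|\int\chi^2\langle\psi,\phi(1_AG_x)\psi\rangle\,dx\Big|\le C\rho^{-1/2}\,\mathsf m\mathsf n+C\rho^{1/2}\big(\mathsf t(\mathsf n+\mathsf m)+\mathsf g\mathsf n\big).$$

*Proof.* For $f$ supported in $A$ one has

$$|\langle\Phi,\phi(f)\Phi\rangle|\le2\|f\|\|\Phi\|\|\mathcal N_A^{1/2}\Phi\|,\qquad\|\phi(f)\Phi\|\le2\|f\|\|(\mathcal N_A+1)^{1/2}\Phi\|.$$

The modes with $r>\rho$ give the first term, since $\|1_{r>\rho}G_x\|^2\le C/\rho$. The rest of $1_AG_x$ equals $\operatorname{div}_xk_x$, where $k_x=1_A1_{r\le\rho}K_x$ and $\|k_x\|^2\le C\rho$. After integration by parts its contribution is

$$-2\operatorname{Re}\int\chi^2\langle\nabla\psi,\phi(k_x)\psi\rangle-2\int\chi\nabla\chi\cdot\langle\psi,\phi(k_x)\psi\rangle .$$

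The two bounds above give the second term. ∎

**The polaron at rest.** Let $T_x=e^{-ix\cdot P}$ be the translation on $\mathcal F$ induced by $(z,r)\mapsto(z+x,r)$. Consider

$$H(0)=P^2+\mathcal N-\sqrt\alpha\,\phi(G_0),$$

where $G_0$ is $G_x$ at $x=0$. Since $\varepsilon>0$, this operator is self-adjoint on $D(P^2)\cap D(\mathcal N)$.

Apply Lemma 5 with $\psi(x)=T_x\Phi$, $A=\mathbb M$ and $\rho=1$, and let a normalized $\chi$ spread out so that $\|\nabla\chi\|_2\to0$. We obtain

$$|\langle\Phi,\phi(G_0)\Phi\rangle|\le C\,\mathsf k\,(\mathsf k+\|\Phi\|),\qquad\mathsf k^2=\langle\Phi,(P^2+\mathcal N)\Phi\rangle.\tag{4.1}$$

On $|0\rangle^\perp$ we have $\mathsf k\ge\|\Phi\|$, so the form of $H(0)$ is at least $1/2$ there. In the vacuum it is $0$. By the min–max principle, $H(0)$ has a simple lowest eigenvalue $e\le0$.

Let $\Omega$ be the normalized eigenvector with $\langle0|\Omega\rangle>0$. Since $e\le0$, (4.1) gives $\mathsf k\le C\sqrt\alpha$ for $\Phi=\Omega$. Therefore

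$$\|\Omega-|0\rangle\|+\|P\Omega\|\le C\sqrt\alpha,\qquad\langle\Omega,P\Omega\rangle=0.\tag{4.2}$$

The last identity follows from simplicity and the symmetry $z\mapsto-z$. The $C^2$ function $\Omega_x=T_x\Omega$ satisfies

$$\Delta\Omega_x=(\mathcal N-\sqrt\alpha\,\phi(G_x)-e)\,\Omega_x.\tag{4.3}$$

Let $\mathcal R(\Phi)$ denote the reflection in the hyperplane $\Phi^\perp$, and put $Y_x=\mathcal R(|0\rangle)\,\mathcal R(\Omega_x+|0\rangle)$. This operator is unitary, and by (4.2)

$$Y_x\Omega_x=|0\rangle,\qquad\|Y_x-1\|+\|\nabla Y_x\|\le C\sqrt\alpha.\tag{4.4}$$

Define the weighted form

$$Q_A[\psi]=\int\chi^2\Big(\|\nabla\psi\|^2+\big\langle\psi,(\mathcal N_A-\sqrt\alpha\,\phi(1_AG_x)-e)\psi\big\rangle\Big)dx .$$

The weight stands outside the derivative. This is why the error in the next lemma carries a factor $\alpha$.

**Lemma 6.** *One has $e\ge E_1+o(1)$ and*

$$Q_{\mathbb M}[\psi]\ge\tfrac16\|\chi\nabla(Y\psi)\|^2-C\alpha\||\nabla\chi|\psi\|^2 .$$

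*Proof.* By expanding in a basis we may ignore the auxiliary space. Write $\psi(x)=u(x)\Omega_x+\eta(x)$ with $\eta(x)\perp\Omega_x$. By (4.2) and (4.3),

$$Q_{\mathbb M}[u\Omega]=\|\chi\nabla u\|^2 .$$

Taking $\chi=1$ on the support of a slowly varying $u$ in this identity, and using (2.3), gives $e\ge E_1+o(1)$.

For the cross term put $\beta(x)=\langle\eta(x),\nabla\Omega_x\rangle$, so that $|\beta(x)|\le C\sqrt\alpha\|\eta(x)\|$. We have $\langle\nabla\eta,\Omega_x\rangle=-\beta$ and $\operatorname{div}\beta=\langle\nabla\eta,\nabla\Omega_x\rangle+\langle\eta,\Delta\Omega_x\rangle$. By (4.3),

$$Q_{\mathbb M}(\eta,u\Omega)=\int\chi^2(-\nabla u\cdot\beta+u\operatorname{div}\beta)=-2\int(\chi\nabla u+u\nabla\chi)\cdot\chi\beta .$$

Since $\eta(x)\perp\Omega_x$, (4.2) gives $|\langle0|\eta(x)\rangle|\le C\sqrt\alpha\|\eta(x)\|$. Hence $\|\eta(x)\|^2\le2\|\mathcal N^{1/2}\eta(x)\|^2$.

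Let $\mathsf t=\|\chi\nabla\eta\|$ and $\mathsf n=\|\chi\mathcal N^{1/2}\eta\|$. Estimate $Q_{\mathbb M}[\eta]$ by Lemma 5 with $\rho=1$, using $e\le0$. Adding the three contributions, we find for small $\alpha$

$$\begin{aligned}Q_{\mathbb M}[\psi]&\ge\|\chi\nabla u\|^2+\mathsf t^2+\mathsf n^2-C\sqrt\alpha\,\mathsf n\big(\mathsf n+\mathsf t+\|\chi\nabla u\|+\||\nabla\chi|\psi\|\big)\\&\ge\tfrac12\big(\|\chi\nabla u\|^2+\mathsf t^2+\mathsf n^2\big)-C\alpha\||\nabla\chi|\psi\|^2 .\end{aligned}$$

Finally, $Y\psi=u|0\rangle+Y\eta$. By (4.4), $\|\chi\nabla(Y\psi)\|\le\|\chi\nabla u\|+\mathsf t+\mathsf n$ for small $\alpha$. Squaring gives the claim. ∎

We now restrict the polaron to the phonons inside a ball. For $B=B(b,R)$ let

$$\tfrac12B=B(b,R/2),\qquad A(B)=\{(z,r):B(z,r)\subset B\},\qquad f_{B,x}=1_{A(B)^c}G_x .$$

If $x\in\frac12B$, then $f_{B,x}$ vanishes for $r\le R/4$. By (2.1),

$$\|f_{B,x}\|^2\le C/R,\qquad\|\nabla_xf_{B,x}\|^2\le C/R^3.\tag{4.5}$$

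Let $\mathcal F'$ be a second copy of $\mathcal F$, and define $I_0:\mathcal F\to\mathcal F\otimes\mathcal F'$ by $I_0\Phi=\Phi\otimes|0\rangle$.

**Lemma 7.** *For $x\in\frac12B$ there are isometries $I_{B,x}:\mathcal F\to\mathcal F\otimes\mathcal F'$, strongly measurable in $B$, which act as the identity on the factor $\mathcal F_{A(B)^c}$ and satisfy*

$$\|I_{B,x}-I_0\|+\|\nabla_xI_{B,x}\|\le C\sqrt\alpha.\tag{4.6}$$

*If $\operatorname{supp}\chi\subset\frac12B$, then*

$$Q_{A(B)}[\psi]-\alpha\int\chi^2\|f_{B,x}\|^2\|\psi\|^2\ \ge\ \tfrac16\|\chi\nabla(I_B\psi)\|^2-C\alpha\min\{R,1\}\int\Big(|\nabla\chi|^2+\frac{\chi^2}{R^2}\Big)\|\psi\|^2.\tag{4.7}$$

*Proof.* Write $A=A(B)$.

If $R<1$, take $I_{B,x}=I_0$. By Lemma 5 with $\rho=R$, the interaction term in $Q_A[\psi]$ is bounded in absolute value by

$$\tfrac12\mathsf t^2+\mathsf n^2+C\alpha(R^{-1}\mathsf m^2+R\,\mathsf g^2)$$

for small $\alpha$. Together with $e\le0$ and (4.5), this gives (4.7).

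Now let $R\ge1$. The factor $\mathcal F_A\otimes\mathcal F'_{A^c}$ of $\mathcal F\otimes\mathcal F'$ is itself a copy of $\mathcal F$. Let $Y_x^B$ be $Y_x$ acting on this copy, and set

$$I_{B,x}\Phi=Y_x^B\big(\Phi\otimes\operatorname{coh}(\sqrt\alpha f_{B,x})\big).$$

This depends strongly continuously on $B$, and (4.6) follows from (4.4) and (4.5).

Put $\hat\psi(x)=\psi(x)\otimes\operatorname{coh}(\sqrt\alpha f_{B,x})$. We evaluate $Q_{\mathbb M}[\hat\psi]$ with $\mathcal F_A\otimes\mathcal F'_{A^c}$ as the phonon space and all other factors as auxiliary. The coherent state contributes the field energy $-\alpha\|f_{B,x}\|^2$. By (2.5),

$$Q_{\mathbb M}[\hat\psi]=Q_A[\psi]+\alpha\int\chi^2\big(\|\nabla_xf_{B,x}\|^2-\|f_{B,x}\|^2\big)\|\psi\|^2 .$$

Lemma 6 applied to $\hat\psi$, together with (4.5), gives (4.7). ∎

## 5. Separating $N$ polarons

Let $N\ge2$. We give each particle a random ball of size comparable to $D_i$. Localization by nearest-neighbour distance also underlies [FLST].

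Fix a real $\theta\in C_c^\infty\big(B(0,\frac1{16})\times(\frac18,\frac14)\big)$ with $\int\theta^2=1$. For a ball $B=(b,R)\in\mathbb M$, and for $\omega=(B_1,\dots,B_N)\in\mathbb M^N$, define

$$\chi_i(X;B)=D_i^{-2}\,\theta\Big(\frac{b-x_i}{D_i},\frac R{D_i}\Big),\qquad\chi_\omega(X)=\prod_i\chi_i(X;B_i).$$

Then $\chi_i(X;\cdot)$ is a unit vector in $L^2(\mathbb M)$, and $\int\chi_\omega(X)^2d\omega=1$. For fixed $\omega$, the function $\chi_\omega$ is Lipschitz and compactly supported. On its support,

$$\tfrac18D_i<R_i<\tfrac14D_i,\qquad x_i\in\tfrac12B_i,\qquad B_i\subset B(x_i,\tfrac5{16}D_i).$$

In particular the balls $B_i$ are pairwise disjoint.

For almost every $X$, each particle $i$ has a unique nearest neighbour $i^*$. Put $\mathcal I_k=\{k\}\cup\{i:i^*=k\}$. Two points with nearest neighbour $x_k$ subtend an angle of at least $60^\circ$ at $x_k$, so $|\mathcal I_k|\le C$. Also $D_i\ge D_k$ for $i\in\mathcal I_k$. Therefore

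$$\|\nabla_k\chi_i\|_{L^2(\mathbb M)}\le\frac C{D_k}1_{i\in\mathcal I_k},\qquad\int|\nabla_k\chi_\omega|^2d\omega\le\frac C{D_k^2}.\tag{5.1}$$

Give each particle its own copy of $\mathcal F'$. For a test function $\psi$ define, near $\operatorname{supp}\chi_\omega$,

$$\psi_\omega(X)=\prod_iI_{B_i,x_i}\,\psi(X).$$

The isometries act on different tensor factors, so their order is irrelevant. Let

$$\mathcal T=\int d\omega\int dX\,\chi_\omega^2\,\|\nabla\psi_\omega\|^2 .$$

**Proposition 8.** *For every test function $\psi$,*

$$\mathcal E[\psi]-Ne\|\psi\|^2\ge\tfrac16\mathcal T+(U-2\alpha)\langle V\rangle-C\alpha\sum_i\big\langle\min\{D_i^{-1},D_i^{-2}\}\big\rangle .$$

*Proof.* Fix $X\in\operatorname{supp}\psi$ and $\omega$ with $\chi_\omega(X)\ne0$. The sets $A_i=A(B_i)$ are disjoint. Let $A_0$ be the complement of their union.

Since $G_j$ vanishes on $A_i$ for $j\ne i$, we have $1_{A_0}G_i=f_{B_i,x_i}$. For the same reason, $G_iG_j$ is supported in $A_0$ when $i\ne j$. By (2.2),

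$$\|1_{A_0}G\|^2=2V+\sum_i\|f_{B_i,x_i}\|^2 .$$

Applying (2.4) on $A_0$ gives

$$\mathcal N-\sqrt\alpha\,\phi(G)+2\alpha V\ge\sum_i\Big(\mathcal N_{A_i}-\sqrt\alpha\,\phi(1_{A_i}G_i)-\alpha\|f_{B_i,x_i}\|^2\Big).$$

Insert $1=\int\chi_\omega^2\,d\omega$ into the $X$-integral defining $\mathcal E[\psi]$, and use this inequality. For each $i$, apply Lemma 7 in the variable $x_i$ with weight $\chi_\omega$, keeping $\omega$ and the other positions fixed.

The isometries $I_{B_j,x_j}$ with $j\ne i$ do not depend on $x_i$. Hence $\|\nabla_i(I_{B_i,x_i}\psi)\|=\|\nabla_i\psi_\omega\|$, and the main terms add up to $\mathcal T/6$. By (5.1) and $D_i/8<R_i<D_i/4$, the $\omega$-integral of the $i$-th error is at most $C\alpha\min\{D_i,1\}D_i^{-2}\|\psi(X)\|^2$. ∎

## 6. Proofs of Theorems 1 and 2

For Theorem 1 we must show that the dressed kinetic energy $\mathcal T$ still feels the Pauli principle. We assemble the functions $\psi_\omega$ into one fermionic wave function in which each particle has an extra internal state. That state equals a fixed vector with probability $1-O(\alpha)$.

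**Proposition 9.** *If $\psi$ is a fermionic test function with $q$ spin states, then*

$$\mathcal T\ge(cq^{-2/3}-C\alpha)\sum_i\langle D_i^{-2}\rangle .$$

*Proof. Step 1: construction.* Let $\mathcal L=\mathbb C\xi\oplus L^2(\mathbb M)$, where $\xi$ is a new unit vector. On the $i$-th of $N$ copies of $\mathcal L$ define

$$O_i(X)=1-|\xi-\chi_i\rangle\langle\xi-\chi_i| .$$

This is a reflection with $O_i\chi_i=\xi$. By (5.1), $\|\nabla_kO_i\|\le CD_k^{-1}1_{i\in\mathcal I_k}$.

Regard $\omega\mapsto\chi_\omega(X)\psi_\omega(X)$ as a vector-valued element of $L^2(\mathbb M)^{\otimes N}\subset\mathcal L^{\otimes N}$. Put $O=\prod_iO_i$ and

$$\Psi(X)=O(X)\big(\chi_\omega(X)\psi_\omega(X)\big)_\omega .$$

Then $\|\Psi(X)\|=\|\psi(X)\|$. Only balls from a compact subset of $\mathbb M$ occur on $\operatorname{supp}\psi$, so $\Psi$ is Lipschitz with compact support.

Each particle now has an extra internal space $\mathcal L\otimes\mathcal F'$. The construction commutes with relabelling the particles. So $\Psi$ is antisymmetric under simultaneous permutations of positions, spins and these internal spaces.

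Let $\psi_\omega^{(i)}$ be defined like $\psi_\omega$, but with $I_0$ in place of $I_{B_i,x_i}$. It does not depend on $B_i$, and by (4.6)

$$\|\psi_\omega(X)-\psi^{(i)}_\omega(X)\|\le C\sqrt\alpha\,\|\psi(X)\|.\tag{6.1}$$

*Step 2: upper bound on the kinetic energy of $\Psi$.* Differentiation gives

$$O\nabla_k\Psi=(\chi_\omega\nabla_k\psi_\omega)_\omega+\sum_{i\in\mathcal I_k}Z_{ik}[\psi_\bullet],$$

where, for a family $\varphi_\bullet=(\varphi_\omega)$,

$$Z_{ik}[\varphi_\bullet]=\Big((\nabla_k\chi_i)\prod_{j\ne i}\chi_j\;\varphi_\omega\Big)_\omega+O_i(\nabla_kO_i)(\chi_\omega\varphi_\omega)_\omega .$$

The map $Z_{ik}$ is linear, and $\|Z_{ik}[\varphi_\bullet]\|\le CD_k^{-1}\sup_\omega\|\varphi_\omega\|$. It vanishes if $\varphi_\omega$ does not depend on $B_i$, because

$$\nabla_k\chi_i+O_i(\nabla_kO_i)\chi_i=O_i\nabla_k(O_i\chi_i)=O_i\nabla_k\xi=0 .$$

Thus $Z_{ik}[\psi_\bullet]=Z_{ik}[\psi_\bullet-\psi_\bullet^{(i)}]$. By (6.1) and $|\mathcal I_k|\le C$,

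$$\|\nabla\Psi\|^2\le2\mathcal T+C\alpha\sum_k\langle D_k^{-2}\rangle.\tag{6.2}$$

*Step 3: lower bound.* Let $\Pi_i$ project the extra internal state of particle $i$ onto $\xi\otimes|0\rangle$. The vector $O(\chi_\omega\psi_\omega^{(i)})_\omega$ lies in the range of $\Pi_i$. So (6.1) gives $\|(1-\Pi_i)\Psi(X)\|^2\le C\alpha\|\psi(X)\|^2$. For small $\alpha$ it follows that

$$\|\Pi_i\Pi_j\Psi(X)\|^2\ge\tfrac12\|\psi(X)\|^2\quad\text{for all }i,j,X.\tag{6.3}$$

For $S\subset\{1,\dots,N\}$ let $\Pi_S=\prod_{i\in S}\Pi_i\prod_{i\notin S}(1-\Pi_i)$. These projections are mutually orthogonal, do not depend on $X$, and sum to $1$.

In $\Pi_S\Psi$, all particles in $S$ have the same extra internal state. So $\Pi_S\Psi$ is antisymmetric in their positions and spins alone, and (1.3) applies to these particles. If $i$ and $i^*$ both lie in $S$, the nearest-neighbour distance of $i$ within $S$ is $D_i$. Keeping only such terms, we get

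$$\|\nabla\Psi\|^2=\sum_S\|\nabla\Pi_S\Psi\|^2\ge cq^{-2/3}\int\sum_iD_i^{-2}\,\|\Pi_i\Pi_{i^*}\Psi(X)\|^2\,dX .$$

Combining this with (6.2) and (6.3) proves the proposition. ∎

**Proof of Theorem 1.** Suppose first that $q\le N$. Combine Propositions 8 and 9, choose $c_0$ small, and let $\varepsilon\to0$ using $e\ge E_1+o(1)$. This gives the stated inequality. By (1.1), $E_N=NE_1$.

A function without any symmetry can be made fermionic with $N$ spin states, by giving the particles distinct spins and antisymmetrizing. This preserves the expectations of all spin-independent, permutation-invariant forms. So the inequality for $q=N$ holds without any symmetry restriction, and hence for all $q\ge N$. ∎

For Theorem 2, the excess repulsion replaces the Pauli principle through the following inequality.

**Lemma 10.** *Let $\mathcal Y\subset\mathbb R^3$ be finite and nonempty. Put $D(x)=\operatorname{dist}(x,\mathcal Y)$ and $W(x)=\sum_{y\in\mathcal Y}|x-y|^{-1}$. Then for all $\lambda>0$,*

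$$D^{-3/2}\le C\big(-\lambda^{-1}\Delta+\lambda W\big).$$

*Proof.* By scaling we may take $\lambda=1$. Call a dyadic cube $Q$ of side $\ell$ *good* if $\ell\cdot\#(\mathcal Y\cap3Q)\le1$. Among the cubes containing a given point, all small ones are good and all large ones are not. So the maximal good cubes tile $\mathbb R^3$.

Let $Q$ be a maximal good cube. Its parent is not good, so at least $\max\{1,1/(2\ell)\}$ points of $\mathcal Y$ lie within distance $C\ell$ of $Q$. Hence

$$W\ge c\max\{\ell^{-1},\ell^{-2}\}\ge c\,\ell^{-3/2}\quad\text{on }Q .$$

Since $Q$ is good, the set $\{x\in Q:D(x)<\min\{s,\ell\}\}$ has measure at most $C\min\{\ell^3,s^3/\ell\}$. Therefore

$$\int_{Q\cap\{D<\ell\}}D^{-9/4}\le C\int_0^\infty s^{-13/4}\min\{\ell^3,s^3/\ell\}\,ds\le C .$$

By Hölder's inequality and Sobolev's inequality on $Q$,

$$\int_QD^{-3/2}|u|^2\le\ell^{-3/2}\int_Q|u|^2+C\int_Q\big(|\nabla u|^2+\ell^{-2}|u|^2\big)\le C\int_Q\big(|\nabla u|^2+W|u|^2\big).$$

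Now sum over $Q$. ∎

**Proof of Theorem 2.** Put $u(X)=\|\psi(X)\|=\|\psi_\omega(X)\|$. Then $\|\nabla\psi_\omega\|\ge|\nabla u|$ almost everywhere, so $\mathcal T\ge\|\nabla u\|^2$.

Note that $\min\{D^{-1},D^{-2}\}\le D^{-3/2}$. Apply Lemma 10 in each variable $x_i$, with $\mathcal Y=\{x_j\}_{j\ne i}$. The error term in Proposition 8 is then at most

$$C\alpha\big(\lambda^{-1}\|\nabla u\|^2+\lambda\langle V\rangle\big).$$

Choose $\lambda=6C\alpha$ and let $\varepsilon\to0$. This gives

$$H_N\ge NE_1+(U-2\alpha-C'\alpha^2)V$$

for every $N$, which proves the upper bound.

By (1.2) there is an $N$ with $E_N<NE_1$ at $U=2\alpha$. A trial state showing this also works for slightly larger $U$. Since $E_N$ is nondecreasing in $U$, we get $U_c(\alpha)>2\alpha$. ∎

## 7. Proof of Theorem 4

Here $\alpha>0$ is arbitrary. We cut the system along a plane and average over all planes. This idea is due to Frank, Killip and Nam [FKN] in the liquid drop model. We also have to cut the quantized field, at a total cost that is only linear in $N$.

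### Cutting along one plane

Fix a unit vector $\nu$ and $\ell\in\mathbb R$. Put $s(x)=\nu\cdot x-\ell$ and $s_i=s(x_i)$. Choose smooth functions $j_\pm\ge0$ with $j_+^2+j_-^2=1$, with $j_+=0$ on $(-\infty,-1]$, and with $j_-=0$ on $[1,\infty)$. For $S\subset\{1,\dots,N\}$ and $i\ne k$ define

$$\psi_S=\prod_{i\in S}j_+(s_i)\prod_{i\notin S}j_-(s_i)\;\psi,\qquad p_{ik}=j_+(s_i)^2j_-(s_k)^2+j_-(s_i)^2j_+(s_k)^2 .$$

Divide the modes into

$$A_\pm=\{\pm s(z)>1+r\},\qquad A_0=\{|s(z)|\le1+r\}.$$

Set $E_0=0$.

**Lemma 11.** *For every normalized test function $\psi$,*

$$\begin{aligned}\sum_S(E_{|S|}+E_{N-|S|})\|\psi_S\|^2\le{}&\mathcal E[\psi]+C(1+\alpha)\sum_i\big\langle(1+|s_i|)^{-3}\big\rangle+\sqrt\alpha\,\big\langle\phi(1_{A_0}1_{r\le1}G)\big\rangle\\&+\sum_{i<k}\Big\langle p_{ik}\Big(C\alpha1_{|x_i-x_k|<2}-\frac{2\alpha\delta}{|x_i-x_k|}\Big)\Big\rangle+o(1).\end{aligned}$$

*Proof.* Fix $S$. On the support of $\psi_S$, the function $G_i$ vanishes on $A_-$ if $i\in S$, and on $A_+$ if $i\notin S$. Put

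$$f_x=1_{A_0}1_{r>1}G_x,\quad F_+=\sum_{i\in S}f_{x_i},\quad F_-=\sum_{i\notin S}f_{x_i},\quad V_S=\sum_{i\in S,\,k\notin S}\frac1{|x_i-x_k|}.$$

Adjoin two new Fock spaces $\mathcal F'_{A_+^c}$ and $\mathcal F''_{A_-^c}$, and consider

$$\psi_S\otimes\operatorname{coh}(\sqrt\alpha F_+)\otimes\operatorname{coh}(\sqrt\alpha F_-).$$

We regard this as a state of two independent polaron systems. The particles in $S$ use the field $\mathcal F_{A_+}\otimes\mathcal F'_{A_+^c}$. The other particles use $\mathcal F_{A_-}\otimes\mathcal F''_{A_-^c}$. The factor $\mathcal F_{A_0}$ is auxiliary.

The state has the required symmetry within each group. By (2.3), its energy is at least $(E_{|S|}+E_{N-|S|}+o(1))\|\psi_S\|^2$. By (2.5), this energy equals

$$\|\nabla\psi_S\|^2+\Big\langle\mathcal N_{A_0^c}-\sqrt\alpha\,\phi(1_{A_0^c}G)+U(V-V_S)+\alpha\sum_i\|\nabla f_{x_i}\|^2-\alpha\|F_+\|^2-\alpha\|F_-\|^2\Big\rangle_{\psi_S}.$$

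We have $1_{A_0}G=F_++F_-+1_{A_0}1_{r\le1}G$. By (2.4), $\mathcal N_{A_0}-\sqrt\alpha\,\phi(F_++F_-)\ge-\alpha\|F_++F_-\|^2$. So the energy is at most

$$\mathcal E[\psi_S]+\Big\langle\alpha\sum_i\|\nabla f_{x_i}\|^2+\sqrt\alpha\,\phi(1_{A_0}1_{r\le1}G)+2\alpha\langle F_+,F_-\rangle-UV_S\Big\rangle_{\psi_S}.$$

The function $f_x$ is supported where $r>\max\{1,(|s(x)|-1)/2\}$. By (2.1), $\|\nabla f_x\|^2\le C(1+|s(x)|)^{-3}$.

For $i\in S$ and $k\notin S$, the product $G_iG_k$ is supported in $A_0$. By (2.1) and (2.2),

$$\langle f_{x_i},f_{x_k}\rangle=\int_{r>1}G_iG_k\le\frac1{|x_i-x_k|}+C1_{|x_i-x_k|<2}.$$

Now sum over $S$. Use $U-2\alpha\ge2\alpha\delta$ and the IMS formula

$$\sum_S\mathcal E[\psi_S]=\mathcal E[\psi]+\sum_i\big\langle j_+'(s_i)^2+j_-'(s_i)^2\big\rangle .$$

This proves the lemma. ∎

### Proof of (a)

By translation and approximation, we may assume that $\psi$ is a normalized test function with all $|x_i|\le L$ on its support. Let $\Theta=\langle H_N\rangle-E_N\ge0$. By (1.1), the left side in Lemma 11 is at least $E_N$.

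Integrate Lemma 11 over $|\ell|\le L+3$. The last two expectations in the lemma vanish for all other $\ell$, so they may be integrated over $\mathbb R$. We have

$$\int1_{A_0}1_{r\le1}\,d\ell=4\mu,\qquad\mu(z,r):=\tfrac12(1+r)1_{r\le1}\in[0,1],$$

$$|\nu\cdot(x_i-x_k)|\le\int p_{ik}\,d\ell\le|x_i-x_k|+2 .$$

The lower bound follows from $p_{ik}\ge|j_+(s_i)^2-j_+(s_k)^2|$.

Next, average over $\nu$. The average of $|\nu\cdot x|$ is $|x|/2$, so

$$\tfrac12\alpha\delta N(N-1)\le(2L+6)\Theta+C(1+\alpha)N+C\alpha\langle V\rangle+4\sqrt\alpha\,\langle\phi(\mu G)\rangle+o(1).\tag{7.1}$$

We bound the last two expectations using Theorem 3. Put $\Lambda=C(\alpha+\alpha^2/\delta)$, and note that $\langle H_N\rangle\le\Theta$ because $E_N\le0$. Theorem 3 with repulsion $U-\alpha\delta\ge2\alpha(1+\delta/2)$ gives

$$\alpha\delta\langle V\rangle\le\Theta+\Lambda N.\tag{7.2}$$

For the field term, let

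$$\tau=\delta/5,\qquad\alpha'=\alpha(1+\tau)^2,\qquad\gamma=\frac{1+\tau\mu}{1+\tau}\in[0,1].$$

Then $U\ge2\alpha'(1+\delta/3)$. The vectors $(\gamma G_x,\sqrt{1-\gamma^2}\,G_x)$ in $L^2(\mathbb M)\oplus L^2(\mathbb M)$ have the same inner products as the vectors $G_x$. So the Hamiltonian with these coupling vectors and with parameters $\alpha',U$ is bounded below by $E_N(\alpha',U,q)+o(1)\ge-\Lambda N+o(1)$.

The expectation of this Hamiltonian in $\psi\otimes|0\rangle$ is $\mathcal E[\psi]-\tau\sqrt\alpha\langle\phi(\mu G)\rangle$. Hence

$$\tau\sqrt\alpha\,\langle\phi(\mu G)\rangle\le\Theta+\Lambda N+o(1).\tag{7.3}$$

Insert (7.2) and (7.3) into (7.1) and let $\varepsilon\to0$:

$$\tfrac12\alpha\delta N(N-1)\le C(L+\delta^{-1})\,\Theta+C(1+\alpha^2)\delta^{-2}N .$$

If the constant in $N_*$ is large enough and $N>N_*$, the last term is at most half of the left side. This proves (a).

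### Proof of (b)

Fix $N>N_*$ and let $L$ be large. Choose a normalized test function $\varphi$ with energy at most $E_N+L^{-2}$. We localize it without breaking the symmetry (compare [AH]).

Fix a real $g\in C_c^\infty(B(0,1))$ with $\|g\|_2=1$. For $y\in\mathbb R^{3N}$ put

$$g_y(X)=\bigg(\frac1{N!\,L^{3N}}\sum_{\pi\in S_N}\prod_ig\Big(\frac{x_{\pi(i)}-y_i}L\Big)^2\bigg)^{1/2}.$$

This function is symmetric and Lipschitz. It satisfies $\int g_y^2\,dy=1$ and, by Cauchy–Schwarz, $\int|\nabla g_y|^2dy\le CN/L^2$. By the IMS formula there is a $y$ such that the test function $\psi=g_y\varphi/\|g_y\varphi\|$ satisfies

$$\langle H_N\rangle\le E_N+CN/L^2.\tag{7.4}$$

Suppose the points $y_i$ had diameter at most $4NL$. Then all particles would lie in a ball of radius $5NL$, and for large $L$, (7.4) would contradict (a).

So the diameter exceeds $4NL$. Project the $y_i$ onto the direction of a diameter. Two consecutive projections are then more than $4L$ apart. On $\operatorname{supp}\psi$, the plane through the middle of this gap has distance more than $L$ from every particle. It has a fixed number $n$ of particles on its positive side, with $1\le n<N$.

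Apply Lemma 11 to this plane. For $L>3$, only sets with $|S|=n$ contribute on the left. The field term vanishes and the pair term is nonpositive. With (7.4) we obtain

$$\min_{1\le n<N}(E_n+E_{N-n})\le E_N+CNL^{-2}+C(1+\alpha)NL^{-3}.$$

Letting $L\to\infty$ and using (1.1) proves (b).

By induction, (b) gives $E_N\ge N\min_{n\le N_*}E_n/n$ for all $N$. By subadditivity, $\lim E_N/N=\inf_NE_N/N$. This proves the last assertion of the theorem. ∎
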